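\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title{Splitting trees read from the first ringing clock:\\
a short proof of the Lambert--Trapman identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a splitting tree, individuals have i.i.d.\ lifetimes and reproduce at a constant rate. Give each of them an exponential clock and stop the tree at the first ring. Lambert and Trapman proved that the contour of the stopped tree is distributed as the Vervaat transform of a reflected L\'evy process, killed at its last zero before an exponential time.

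We give an elementary proof of this identity. Record two numbers for each individual, the time elapsed since her birth and her lifetime, and read these pairs cyclically in contour order, starting from the individual whose clock rang. Up to a constant, this list has the same density as the list of depths and sizes of the jumps of the reflected process. Vervaat's transformation only moves the start of the list back to the progenitor. The argument needs neither the Markov property of the contour nor a decomposition at the infimum. It also shows that the population size at the first ring remains geometric when clocks ring at an age-dependent rate.
\end{abstract}

\section{Introduction}

A population starts from one progenitor, born at time $0$. Lifetimes are independent, with an arbitrary common law $\mu$ on $(0,+\infty]$, and during her life each individual has daughters at the times of an independent Poisson process of rate $b>0$. The resulting genealogy is a \emph{splitting tree} \cite{GK,L}. We put $\pi:=b\mu$ and write $N_t$ for the number of individuals alive at time $t$.

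Every individual also carries an independent clock, which rings at rate $\delta>0$ while she is alive. The time $T\in(0,+\infty]$ of the first ring is the \emph{detection time}. In an epidemic, $N_T$ is the number of infectives when the outbreak is discovered. Trapman and Bootsma \cite{TB} showed that it is geometric given $\{T<\infty\}$, using a formula of Kitaev \cite{K} for the processor-sharing queue (see also \cite{KZB}). Lambert and Trapman \cite{LT} explained this by an identity for the whole stopped tree, which expresses the joint law of $N_T$, $T$ and the contour process through Vervaat's transformation \cite{V}.

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: splitting tree; contour process; L\'evy process; Vervaat's transformation; cyclic shift; detection.}
\footnotetext{Mathematics Subject Classification: Primary 60J80; Secondary 60G51, 60G55, 92D30.}}

Our purpose is to give a simpler proof of that identity, which is Theorem \ref{thm:LT} below. The only earlier proof we know of is the one in \cite{LT}. It starts from the theorem that the contour is a reflected L\'evy process \cite[Theorem 4.3]{L}, and cuts the contour into $n+1$ pieces of three kinds. It then decomposes a L\'evy excursion at its infimum, extends this decomposition to $n$ excursions, matches the pieces and reassembles the paths. None of these steps is used here. We code the tree and the path by finite lists, read their two densities off the definitions, and observe that they agree, up to a constant, after a permutation of coordinates. The versions of the identity that keep track of overshoots are obtained at the same time.

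The ingredients have precedents. The coding of a splitting tree in contour order comes from \cite{GK,L}, and likelihoods of sampled trees are computed in this order in \cite{LAS}. Rotating a list to its extremum is the idea of the cycle lemma \cite{DM} and of \cite{V}. Undoing Vervaat's transformation by a random rotation is, for the Brownian excursion, a theorem of Biane \cite{Bi}. That joining the two ends of the contour costs a factor $b\,dt$ is pointed out in \cite[Section 2.1]{LT}. What we add is a choice of coordinates in which the tree and the path are governed by one rotation-invariant measure, and the use of the ringing individual as the new origin.

\section{Splitting trees, L\'evy processes and loops}

The tree \emph{truncated at $t>0$} consists of the individuals born before $t$, with their genealogy, their birth times and their full lifetimes. It is a.s.\ finite, by comparison with a Yule process. Discarding a null event, we only consider trees in which birth times are distinct and lie strictly inside the mother's life. The \emph{contour order} lists the progenitor first, and then the subtrees of her daughters from the last born to the first born, each subtree being listed by the same rule. The \emph{jumping contour process} $X^{(t)}$ of \cite{L} makes one descent of slope $-1$ per individual, in this order. The descent starts from the minimum of $t$ and her death time. It ends at the birth time of the next individual, or at $0$ if there is none.

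Let $X$ be the L\'evy process started at $0$ with slope $-1$ and jump measure $\pi$, and let $Y$ be $X$ reflected below its supremum. Explicitly, $Y$ starts at $0$, has slope $-1$ and jumps at rate $b$; each jump has an independent size $z$ with law $\mu$, possibly infinite, and takes $Y$ from its current position $-a$ to $-(a-z)^+$. Let $\sigma_n\le+\infty$ be the time of the $n$-th return of $Y$ to $0$, let $Y_n$ be $Y$ killed at $\sigma_n$, and let $I_n:=\inf Y_n$. For an independent exponential variable $\ee$ with parameter $\delta$, set
$$
M:=\#\{n\ge1:\sigma_n<\ee\},\qquad \gamma:=P(M=0)=E\big(1-e^{-\delta\sigma_1}\big)\in(0,1).
$$
Note that $\sigma_1$ is a.s.\ the first hitting time $\tau_0^+$ of $(0,+\infty]$ by $X$.

Suppose that a path $Z$ has finite lifetime $V$, and that $Z(H-)=\inf Z$ for a unique $H\in(0,V]$. Its \emph{Vervaat transform} is the path
$$
Z'(s):=Z(s+H \bmod V)-\inf Z,\qquad 0\le s<V.
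$$
The paths $X^{(t)}$, $Y_n$ and $Z'$ all have terminal value $0$, so we only ever specify a path before its lifetime. As in \cite{LT}, $\PP$ and $\EE$ refer to the tree, $P$ and $E$ refer to $Y$, and $E(\xi,A)$ means $E(\xi\mathbf 1_A)$. For $n\ge1$, the event $\{N_T=n\}$ is understood to include $T<\infty$.

\subsection{Loops}

A \emph{word} is a list $w=(a_i,z_i)_{0\le i<k}$ of $k\ge1$ \emph{letters} in $(0,\infty)\times(0,+\infty]$, with distinct $a_i$. Indices are read modulo $k$. Put
\begin{equation}\label{eq:L}
c_i:=(a_i-z_i)^+,\qquad L(w):=\sum_i(a_i-c_i)=\sum_i(a_{i+1}-c_i).
\end{equation}
A letter can stand for an individual with lifetime $z_i$, born $a_i$ units of time ago, who has so far lived for a time $a_i-c_i$. It can also stand for a jump of $Y$ of size $z_i$, from $-a_i$ to $-c_i$. We call letter $i$ \emph{alive} if $c_i=0$, and we call the letter with the largest $a_i$ the \emph{oldest}. The \emph{rotation} $\theta_jw:=(a_{i+j},z_{i+j})_{0\le i<k}$ brings letter $j$ to position $0$. We write $w'$ for the rotation of $w$ that brings the oldest letter to position $0$.

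A word is a \emph{loop} if $c_i<a_{i+1}$ for every $i$ modulo $k$. A loop $w$ defines a path $Z_w$ with lifetime $L(w)$, made of the descents of slope $-1$ from $-c_i$ to $-a_{i+1}$, for $i=0,\ldots,k-1$. Rotating the loop rotates the descents, so that
\begin{equation}\label{eq:vervaat}
\inf Z_w=-\max_i a_i,\qquad (Z_w)'=\max_i a_i+Z_{w'}.
\end{equation}
Finally, let $\nu$ be the measure on loops given, on loops with $k$ letters, by
$$
\nu(dw):=e^{-(b+\delta)L(w)}\prod_{i=0}^{k-1}da_i\,\pi(dz_i).
$$
A rotation preserves the set of loops, preserves $L$ and permutes the factors of the product. Hence \emph{$\nu$ is invariant under rotations}.

The identity is proved in Section 3. Section 4 derives its other forms and the law of ages and residual lifetimes, and Section 5 treats more general clocks.

\subsection{Intuition for the identity}

The density $\nu$ has a factor $b$ for each letter. On the path, these factors come from the $k$ jumps. In the tree, $k-1$ of them come from the births. The remaining letter is that of the progenitor, whose coordinate $a_0=T$ is produced by a ring and brings a factor $\delta$ instead. Apart from this, the two lists differ in where they start: the tree at its oldest letter, the path at an alive one.

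For example, let $T=5$, and let the progenitor have lifetime $4$ and two childless daughters, born at times $3$ and $1$, with lifetimes $3$ and $6$. The word is $(5,4),(2,3),(4,6)$ and the contour is $4\searrow3$, $5\searrow1$, $5\searrow0$. If the clock that rang belongs to the elder daughter, we rotate the word into $(4,6),(5,4),(2,3)$. The path of this loop is $0\searrow-5$, $-1\searrow-2$, $0\searrow-4$. It is a possible value of $Y_2$, and its Vervaat transform is the contour.

\section{Main results}

\subsection{The loop of the splitting tree at first detection time}

Number the individuals of the tree truncated at $t$ from $0$ to $k-1$ in contour order. Its word $W_t$ is defined by letting $t-a_i$ be the birth time and $z_i$ the lifetime of individual $i$.

\begin{lem}\label{lem:coding}
For fixed $t$ and $k$, this coding is a bijection from the trees truncated at $t$ with $k$ individuals onto the loops with $k$ letters such that $a_0=\max_ia_i=t$.
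\end{lem}

\begin{proof}
When letter $0$ is the oldest, the condition $c_{k-1}<a_0$ is automatic. So these loops are the words with $a_0=t$ and $c_{i-1}<a_i<t$ for $1\le i<k$. We use induction on $k$, the case $k=1$ being clear.

The last individual of a tree is childless. Thus each tree with $k+1$ individuals is obtained exactly once by taking a tree with $k$ individuals, the last of whom we call $v$, and adding a childless newcomer who comes after $v$. The newcomer comes after $v$ if and only if she is a daughter of $v$, or a daughter of an ancestor $u$ of $v$ born before the daughter of $u$ that leads to $v$. The time intervals so allotted to $v$ and to her ancestors are disjoint and, apart from existing birth times, they cover exactly $(0,t-c_{k-1})$. So the newcomer can have any unused $a_k\in(c_{k-1},t)$ and any $z_k$, and $a_k$ determines her mother.
\end{proof}

By the definitions, $W_t$ has $N_t$ alive letters, $L(W_t)$ is the total time lived before $t$, and
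\begin{equation}\label{eq:contour}
X^{(t)}=t+Z_{W_t}.
\end{equation}
On $\{T<\infty\}$, let $W:=W_T$ and let $J$ be the number of the individual whose clock rings at $T$.

\begin{prop}\label{prop:tree}
We have
$$
\PP(T<\infty,\,W\in dw,\,J=j)=\frac{\delta}{b}\,\indic{0\text{ is the oldest},\ j\text{ is alive}}\,\nu(dw).
$$
\end{prop}

\begin{proof}
Fix $t$ and a genealogy with $k$ individuals, in which individual $i$ has $m_i$ daughters. Given her birth time, her lifetime has law $\mu(dz_i)$. Her births before $t$ then form a Poisson process on an interval of length $a_i-c_i$, so the density of having exactly $m_i$ of them, at given ranked times, is $b^{m_i}e^{-b(a_i-c_i)}$. Multiplying over $i$ and using $\sum_im_i=k-1$, we get
\begin{equation}\label{eq:fixed}
\PP(W_t\in dw)=b^{k-1}e^{-bL(w)}\,da_1\cdots da_{k-1}\prod_{i=0}^{k-1}\mu(dz_i).
\end{equation}
This expression does not involve the genealogy. By Lemma \ref{lem:coding}, it is therefore the law of $W_t$ on the whole set of loops with $a_0=\max_ia_i=t$.

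Given the tree, a specified individual alive at $t$ rings during $dt$, with no earlier ring in the population, with probability $\delta e^{-\delta L(W_t)}dt$. So for measurable $f\ge0$, by Fubini's theorem,
\begin{equation}\label{eq:ring}
\EE\big(f(W,J),\,T<\infty\big)=\int_0^\infty dt\ \EE\Big(\sum_{j\text{ alive in }W_t}\delta e^{-\delta L(W_t)}f(W_t,j)\Big).
\end{equation}
Insert \eqref{eq:fixed} and rename $t$ as $a_0$.
\end{proof}

\subsection{The loop of the reflected process}

For $i\ge1$, let $-a_i$ be the position of $Y$ just before its $i$-th jump and let $z_i$ be the size of that jump. Suppose that $\sigma_n$ is the time of the $k$-th jump. We then let $U_n$ be the word formed by the first $k$ jumps, indexed modulo $k$, so that letter $0$ is the jump at $\sigma_n$. It is a loop with $n$ alive letters, letter $0$ among them, and $Y_n=Z_{U_n}$.

\begin{prop}\label{prop:path}
We have
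$$
P(M\ge1,\,U_M\in dw)=\gamma\,\indic{0\text{ is alive}}\,\nu(dw).
$$
\end{prop}

\begin{proof}
With $c_0=0$, the waiting time before the $i$-th jump is $a_i-c_{i-1}$. Waiting times are exponential with parameter $b$, so the first $k$ jumps have joint law
$$
\prod_{i=1}^k\indic{c_{i-1}<a_i}\,e^{-b(a_i-c_{i-1})}\,da_i\,\pi(dz_i).
$$
The $k$-th jump is the $n$-th return exactly when $c_k=0$ and $n$ of the $k$ letters are alive. By \eqref{eq:L}, it then occurs at time $L(w)$, and
\begin{equation}\label{eq:Un}
P(\sigma_n<\infty,\,U_n\in dw)=\indic{0\text{ is alive},\ w\text{ has }n\text{ alive letters}}\,e^{\delta L(w)}\,\nu(dw).
\end{equation}
Given $U_n=w$, the event $\{M=n\}$ requires that $\ee>L(w)$, and then that $Y$, starting afresh from $0$, does not return before $\ee$. By lack of memory, this has probability $e^{-\delta L(w)}\gamma$. Multiply and sum over $n$.
\end{proof}

\subsection{Rotation and Vervaat's transformation}

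Read from the individual whose clock rang, the tree becomes the reflected process.

\begin{thm}\label{thm:rot}
We have
$$
\PP(T<\infty,\,\theta_JW\in dw)=\frac{\delta}{b}\,\indic{0\text{ is alive}}\,\nu(dw)=\frac{\delta}{b\gamma}\,P(M\ge1,\,U_M\in dw).
$$
\end{thm}

\begin{proof}
On loops with $k$ letters, Proposition \ref{prop:tree} and the invariance of $\nu$ under $\theta_j$ give
$$
\PP(T<\infty,\,\theta_JW\in dw,\,J=j)=\frac{\delta}{b}\,\indic{-j\text{ is the oldest},\ 0\text{ is alive}}\,\nu(dw).
$$
Exactly one letter is the oldest, so summing over $j$ modulo $k$ yields the first equality. The second is Proposition \ref{prop:path}.
\end{proof}

The main theorem of \cite{LT} follows by forgetting where the loop starts.

\begin{thm}[Lambert and Trapman]\label{thm:LT}
For every $n\ge1$,
$$
\PP\big(N_T=n,\,T\in dt,\,X^{(T)}\in d\varepsilon\big)
=\frac{\delta}{b\,E\big(1-e^{-\delta\tau_0^+}\big)}\,
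P\big(M=n,\,-I_M\in dt,\,Y_M'\in d\varepsilon\big).
$$
In particular, $(N_T,T,X^{(T)})$ given $\{T<\infty\}$ has the law of $(M,-I_M,Y_M')$ given $\{M\neq0\}$.
\end{thm}

\begin{proof}
Take the image of Theorem \ref{thm:rot} under the map
$$
w\longmapsto\big(\text{number of alive letters of }w,\ \ \max_ia_i,\ \ \max_ia_i+Z_{w'}\big).
$$
By \eqref{eq:vervaat}, it sends $U_M$ to $(M,-I_M,Y_M')$. Since $(\theta_JW)'=W$, it sends $\theta_JW$ to $(N_T,T,X^{(T)})$, by \eqref{eq:contour}. Dividing each side by its total mass gives the last assertion.
\end{proof}

\section{Applications}

\subsection{The identity with i.i.d.\ excursions}

Theorem \ref{thm:rot} and \eqref{eq:Un} show that, for $n\ge1$ and measurable $f\ge0$,
\begin{equation}\label{eq:iid}
\EE\big(f(\theta_JW),\,N_T=n\big)=\frac{\delta}{b}\,E\big(e^{-\delta\sigma_n}f(U_n),\,\sigma_n<\infty\big).
\end{equation}
The choice $f(w)=F(w')$ gives the next statement.

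\begin{cor}
For $n\ge1$ and measurable $F\ge0$,
$$
\EE\big(F(W),\,N_T=n\big)=\frac{\delta}{b}\,E\big(e^{-\delta\sigma_n}F(U_n'),\,\sigma_n<\infty\big).
$$
\end{cor}

\begin{rem}
This contains the other two theorems of \cite{LT}. Taking for $F(w)$ a function of $(a_0,a_0+Z_w)$ gives the first theorem of \cite[Section 3.3]{LT}. For the theorem of \cite[Section 3.2]{LT}, cut the path $a_0+Z_w$ at its $n$ visits of $a_0$, attach to each visit the overshoot $z_i-a_i$ of the corresponding alive letter, and take for $F$ a product of functions of the $n+1$ pieces and of $a_0$. For $w=U_n'$, the pieces are the excursions of $Y_n$, raised by $-I_n$ and read cyclically from the infimum, the deepest one being split in two.
\end{rem}

\subsection{Population size, ages and residual lifetimes}

On $\{N_T=n\}$, label the living individuals $1,\ldots,n$ in cyclic contour order, ending with the one whose clock rang. Let $A_i$ and $R_i$ be their ages and residual lifetimes at $T$. On $\{\sigma_1<\infty\}$, let $(A,A+R)$ be the letter of the jump of $Y$ at $\sigma_1$. Thus $A$ and $R$ are the undershoot and overshoot of $X$ at $\tau_0^+$.

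\begin{cor}\label{cor:ages}
For $n\ge1$, $y\in(0,+\infty]$ and measurable $f_1,\ldots,f_n\ge0$,
$$
\EE\Big(\prod_{i=1}^nf_i(A_i,R_i),\,N_T=n,\,T<y\Big)
=\frac{\delta}{b}\prod_{i=1}^nE\big(e^{-\delta\sigma_1}f_i(A,R),\,\sigma_1<\infty,\,I_1>-y\big).
$$
Hence $N_T$ is geometric given $\{T<y\}$, and $\PP(N_T=n)=(\delta/b)(1-\gamma)^n$. Given $\{N_T=n,T<y\}$, the pairs $(A_i,R_i)$ are i.i.d., with a law that does not depend on $n$.
\end{cor}

\begin{proof}
Apply \eqref{eq:iid}. Each of the $n$ excursions of $Y_n$ supplies exactly one alive letter, its final jump, and $\max_ia_i<y$ means that every excursion has its infimum above $-y$. The expectation factorises because $Y$ starts afresh at each return to $0$.
\end{proof}

\section{A more general model of detection}

The detection rate is constant in \cite{TB,LT}, whereas the onset of symptoms usually depends on the time since infection. Suppose now that, given the tree, clocks are independent and that an individual with lifetime $z$ rings at rate $h(x,z)$ at age $x\le z$, where $h\ge0$ is bounded and measurable. Put
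$$
q(a,z):=\exp\Big(-\int_0^{\min(a,z)}h(x,z)\,dx\Big).
$$
Let $Q$ be the product of the $q(a_i,z_i)$ over the jumps of $Y$ in $(0,\sigma_1]$. Expectations involving $Q$ are restricted to $\{\sigma_1<\infty\}$.

\begin{cor}
In this model, for every $n\ge1$,
$$
\PP(N_T=n)=b^{-1}\,E\big(h(A,A+R)\,Q\big)\,E(Q)^{n-1}.
$$
So if $\PP(T<\infty)>0$, then $N_T$ is geometric given $\{T<\infty\}$.
\end{cor}

\begin{proof}
Formula \eqref{eq:fixed} and the law of $U_n$ do not involve the clocks. In \eqref{eq:ring}, the factor $\delta e^{-\delta L}$ is replaced by $h(a_j,z_j)\prod_iq(a_i,z_i)$. The product is invariant under rotations, and $\theta_j$ brings letter $j$ to position $0$. The proof of Theorem \ref{thm:rot} therefore gives, in place of \eqref{eq:iid} with $f=1$,
$$
\PP(N_T=n)=b^{-1}E\Big(h(a_0,z_0)\prod_iq(a_i,z_i),\,\sigma_n<\infty\Big),
$$
where $(a_i,z_i)$ are the letters of $U_n$. Letter $0$ is the final jump of the $n$-th excursion, and the expectation factorises over excursions as in Corollary \ref{cor:ages}.
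\end{proof}

\end{document}
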